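\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\rp}{{+}}
\newcommand{\bm}{{-}}

\title[Boundedness of two-dimensional higher Bruhat orders]{Boundedness of two-dimensional higher Bruhat orders: Coxeter elements, wiring diagrams, and fully commutative flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
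\subjclass[2020]{Primary: 06A07; Secondary: 20F55, 52C30}
\keywords{Higher Bruhat orders, Coxeter elements, commutation classes, pseudoline arrangements.}

\begin{document}

\begin{abstract}
Each Coxeter element of a finite Coxeter group determines a partial order on the commutation classes of reduced words for the longest element. Gorsky and Williams asked whether these orders have a unique minimum and maximum, and whether they are given by inclusion of inversion sets. We show that both answers are negative, and we classify the Coxeter elements of type $A$ for which the first property holds. In types $D_n$ for $n\geqslant 7$ and $E_8$, it fails for every Coxeter element. We then show that other reduced words do give orders with a unique minimum and maximum, in every irreducible type except possibly $F_4$, $H_4$, and $E_8$. This provides two-dimensional higher Bruhat orders in types $D_n$, $E_6$, and $E_7$, and determines the diameters of their graphs of commutation classes.
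\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Any two reduced words for an element of a Coxeter group are connected by commutations and braid moves. It is often useful to know more, namely that the braid moves can be directed so that they always lead to a normal form. For the longest element $w_0$ of the symmetric group $\mathfrak{S}_n$, this is the two-dimensional case of a theorem of Manin and Schechtman \cite{MS}: the commutation classes form a graded poset, the higher Bruhat order, with a unique minimum and maximum. These extremal elements underlie Elias's description of the Soergel bimodule of $w_0$ \cite{Eli}. Analogues are known in type $B$ \cite{SV}, for other permutations \cite{Hot}, and for affine permutations \cite{BCL}.

For any finite Coxeter group $W$, a reduced word $\bw_0$ for $w_0$ directs the braid moves, and so defines a poset $\B(W,\bw_0)$ of commutation classes \cite[Section~5]{GW}. Call this poset \emph{bounded} if it has a unique minimal and a unique maximal element. Felsner and Weil showed that it need not be bounded \cite[Section~3]{FW}. Gorsky and Williams singled out the posets $\B(W,c)$ for which $\bw_0$ is the sorting word of a Coxeter element $c$. They proved that these contract onto the posets of maximal chains of Cambrian lattices, and noted that the examples of \cite{FW} are not of this form. They asked whether $\B(W,c)$ is always bounded, and whether it is ordered by inclusion of inversion sets \cite[Problem~8.4]{GW}. The second property implies the first.

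Our first theorem answers both questions negatively and solves the first completely in type $A$. Encode a Coxeter element $c\in\mathfrak{S}_n$ by its \emph{sign word} $\epsilon=\epsilon_2\cdots\epsilon_{n-1}$, where $\epsilon_j=+$ if $s_{j-1}$ precedes $s_j$ in $c$, and $\epsilon_j=-$ otherwise. Subwords need not be consecutive.

\begin{customthm}{A}[Proposition~\ref{prop:negative} and Theorem~\ref{thm:positive}]\label{thm:A}
The poset $\B(\mathfrak{S}_n,c)$ fails to be bounded if and only if $\epsilon$ or $-\epsilon$ has
\[\pi_1=\rp\bm\bm\rp\rp\bm\]
as a proper subword, or has
\[\pi_2=\rp\bm\rp\bm\bm\rp\bm\rp\rp\]
or its reverse as a subword.
\end{customthm}

The theorem of Manin and Schechtman is the case of constant $\epsilon$. The smallest counterexamples have type $A_8$, and the bipartite Coxeter elements of type $A_r$ give bounded orders precisely when $r\leqslant 8$. A sign word with at most three runs of equal signs always gives a bounded order, and one with at least eight runs never does. Hence in type $A$, and by restriction in type $B$, only polynomially many of the exponentially many Coxeter elements give bounded orders. In type $D$, eventually none does.

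\begin{customthm}{B}[Theorem~\ref{thm:D}]\label{thm:B}
If $W$ has type $D_n$ with $n\geqslant 7$, or type $E_8$, then $\B(W,c)$ is not bounded for any Coxeter element $c$.
\end{customthm}

One might conclude that type $D$ has no good higher Bruhat order. We show instead that only the choice of base word is at fault.

\begin{customthm}{C}[Theorem~\ref{thm:flag} and Corollary~\ref{cor:diam}]\label{thm:C}
Let $W$ be a finite Coxeter group with no component of type $F_4$, $H_4$, or $E_8$. There is an explicit reduced word $\bw_0$ for which $\B(W,\bw_0)$ is bounded and graded. With the same directions on braid moves, the commutation classes of every $w\in W$ have a unique minimal element. The diameter of the graph of commutation classes of $w_0$ is the number of non-commutative rank-two subsystems.
\end{customthm}

The diameter was known in types $A$ and $B$ \cite{GMS,MSS}. It is the analogue for commutation classes of the diameter problem of Reiner and Roichman \cite{RR}, whose supersolvable methods do not cover types $D$ and $E$. We do not address the further conditions needed for Soergel calculus in \cite[Remark~8.11]{GW}, and we list the cases left open in Problem~\ref{pbm}.

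Most of the work lies in proving boundedness in Theorem~\ref{thm:A}. We view $c$ as a two-colouring of a pseudoline arrangement and walk from face to face in search of a triangle to flip. If the search fails, the walk closes up into a loop, from which we read off a forbidden subword. Attaching to each edge the side on which its triangle lies is an idea of Felsner and Kriegel \cite{FK}. Triangles in two-coloured arrangements are studied in \cite{FPS,RKL}, and the result of \cite{RKL} on two blocks of colours is close to our case of two runs. The obstructions behind Theorem~\ref{thm:B} are of the kind found in \cite{FW}. The words in Theorem~\ref{thm:C} are modelled on Littelmann's nice decompositions \cite{Lit}, and its proof is in the spirit of \cite{RR,SST}.

\subsection*{Organisation of the paper}
In Section~\ref{sect:posets} we recall the posets and show that boundedness passes to subsystems. We construct the counterexamples of type $A$ in Section~\ref{sect:neg}, and prove in Section~\ref{sect:pos} that there are no others. Sections~\ref{sect:D} and~\ref{sect:flag} contain the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}.

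\section{Posets of commutation classes}\label{sect:posets}

We begin by fixing notation and recording a restriction principle.

\subsection{Background}
Let $(W,S)$ be a finite Coxeter system with root system $\Phi$ and simple roots $\alpha_s$. The \emph{root sequence} of a reduced word $t_1\cdots t_k$ has $i$-th term $t_1\cdots t_{i-1}(\alpha_{t_i})$. For $w_0$ it is a total order on $\Phi^+$, whose reverse is again a root sequence. By a \emph{subsystem} we mean the intersection of $\Phi$ with a subspace spanned by roots. A rank-two subsystem is \emph{non-commutative} if it has at least three positive roots. A root sequence of $w_0$ lists these in one of two opposite orders, and a braid move reverses exactly one such subsystem.

Fix a \emph{base word} $\bw_0$. A non-commutative rank-two subsystem is \emph{inverted} in a reduced word if its positive roots all occur there, in the order opposite to that in $\bw_0$. A commutation class of $w_0$ is determined by its inverted subsystems. The covering relations of $\B(W,\bw_0)$ are the braid moves that invert one more subsystem \cite[Propositions~5.7 and~5.8]{GW}. The class of $\bw_0$ is minimal, and reversing root sequences is an anti-automorphism. Thus the poset is bounded if and only if it has no other minimal element.

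We need only one property of sorting words. For simply-laced $W$, let $\omega_c$ be the skew-symmetric form with $\omega_c(\alpha_s,\alpha_t)=1$ if $s$ and $t$ do not commute and $s$ precedes $t$ in $c$, and $\omega_c(\alpha_s,\alpha_t)=0$ if they commute.

\begin{fact}[{\cite[Proposition~3.11]{RS}, \cite[Lemma~6.1]{GW}}]\label{fact:omega}
If $\beta$, $\gamma$, and $\beta+\gamma$ are positive roots, then $\beta$ precedes $\gamma$ in the $c$-sorting word for $w_0$ if and only if $\omega_c(\beta,\gamma)>0$.
\end{fact}

\subsection{Restriction to subsystems}
Root sequences of $\Phi$ restrict to root sequences of any subsystem.

\begin{lemma}\label{lem:restrict}
If $\B(W,\bw_0)$ is bounded, then so is the poset of any subsystem $\Phi'$, with the restriction of $\bw_0$ as base word.
\end{lemma}
\begin{proof}
We can write $\Phi'\cap\Phi^+=u\Phi_J^+$, where $J\subseteq S$ and $u$ has minimal length in $uW_J$. A reduced word for $u$, followed by any reduced word for the longest element of $W_J$, extends to a reduced word for $w_0$. Hence every root sequence of $\Phi'$ is a restriction. A move on a rank-two subsystem restricts to the same move if that subsystem lies in $\Phi'$, and has no effect otherwise. So a chain starting at $[\bw_0]$ restricts to a chain starting at the restricted base word.
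\end{proof}

\section{Unbounded orders in type $A$}\label{sect:neg}

In this section we show that each subword in Theorem~\ref{thm:A} produces a second minimal element.

\subsection{Background}
Commutation classes of $w_0\in\mathfrak{S}_n$ correspond to wiring diagrams on \emph{lines} $1,\dots,n$, numbered from top to bottom on the left, in which any two lines cross once. We write a root sequence as a sequence of crossings $ij$. The braid moves available in a class correspond to the triangular faces of its diagram, which we call \emph{triangles}. Three lines bound a triangle if and only if each meets the other two consecutively.

A triple $i<j<k$ has sign $+$ if its crossings occur in the order $ij,ik,jk$, that is, if $j$ passes above the crossing $ik$. Otherwise it has sign $-$. By Fact~\ref{fact:omega}, its sign in the $c$-sorting word is $\epsilon_j$. Colour $j$ \emph{red} if $\epsilon_j=+$ and \emph{blue} if $\epsilon_j=-$. Then \emph{a triple is inverted if and only if its middle line is red and passes below the crossing of the other two, or is blue and passes above it}. The minimal elements of $\B(\mathfrak{S}_n,c)$ are the diagrams with no inverted triangle.

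Two symmetries preserve inverted triples. The left--right \emph{mirror image} reverses $\epsilon$, and rotation by a half turn, together with an exchange of colours, negates $\epsilon$.

\subsection{Cutting inverted triangles}
Let $\A$ be a diagram with all lines coloured. Mark three \emph{cuts} $X,Y,Z$, in this order, in a sequence of its crossings. A crossing is \emph{just before} a cut if it is the last crossing before the cut on both of its lines; \emph{just after} is defined likewise. We form $\A^+$ by adding a smallest line $o$ and two largest lines $r<r'$. At $X$, the line $r$ rises across all old lines and then $o$. At $Y$, the line $o$ falls across all old lines and then $r'$. At $Z$, the line $r'$ rises across all old lines and then $r$.

\begin{lemma}\label{lem:cuts}
Suppose that the following hold.
\begin{enumerate}
\item The three crossings of each inverted triangle of $\A$ are separated by a cut.
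\item The larger line of a crossing just before $X$ or $Z$ is red, and that of a crossing just after $X$ or $Z$ is blue.
\item The smaller line of a crossing just before $Y$ is blue, and that of a crossing just after $Y$ is red.
\item The top lines at $X$ and $Y$ differ, and the bottom lines at $Y$ and $Z$ differ.
\end{enumerate}
Then $\A^+$ has no inverted triangle, whichever colour is given to $r$.
\end{lemma}
\begin{proof}
Triangles on three old lines are handled by (1). A triangle with one new line has its old crossing just before or just after the corresponding cut, so it is not inverted by (2) and (3). By (4), no old line bounds a triangle with $o$ and $r$, or with $o$ and $r'$. A triangle containing $r$ and $r'$ would contain $o$, but $o$ does not meet $r$ and $r'$ consecutively.
\end{proof}

\begin{proposition}\label{prop:negative}
If $\epsilon$ or $-\epsilon$ has $\pi_1$ as a proper subword, or has $\pi_2$ or its reverse as a subword, then $\B(\mathfrak{S}_n,c)$ is not bounded.
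\end{proposition}
\begin{proof}
By Lemma~\ref{lem:restrict} and the symmetries, it suffices to treat $\pi_2$ and the words obtained by inserting one letter into $\pi_1$. The symmetry that reverses and negates words fixes $\pi_1$. Up to this symmetry, each such word is obtained by inserting a letter after the sixth or after the fourth letter of $\pi_1$.

Colour lines $1,\dots,6$ by $\pi_1$, and take the following sequence, in which bars mark the cuts:
\[12\ 13\ 14\mid 23\ 24\ 56\ 16\ 26\mid 15\ 25\ 46\ 45\mid 36\ 35\ 34.\]
Its triangles are $123$, $156$, $246$, and $345$, and each is separated by a cut. Next colour lines $1,\dots,8$ by $\rp\bm\rp\bm\bm\rp\bm\rp$, and take
\[12\ 13\ 14\ 78\ 68\ 15\ 18\mid 67\ 45\ 48\ 17\ 47\ 35\ 25\mid 16\ 46\ 38\ 37\ 36\ 28\ 58\mid 27\ 26\ 57\ 56\ 23\ 24\ 34.\]
Its triangles are $145$, $167$, $236$, $258$, $678$, and $234$. The first five are separated by a cut, and the last is not inverted. The remaining hypotheses of Lemma~\ref{lem:cuts} can be read from the table, which lists the lines at each cut from top to bottom.
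\[\begin{array}{c|ccc|ccc}
&\text{lines}&\text{just before}&\text{just after}&\text{lines}&\text{just before}&\text{just after}\\ \hline
X&234156&14&23,\,56&23458167&18&45,\,67\\
Y&346215&26&15,\,46&52387416&25,\,47&16,\,38\\
Z&365421&45&36&85276341&36,\,58&27
\end{array}\]
The triple $123$ is inverted in both diagrams. So in each case $\A^+$ is a second minimal element. This deals with $\pi_2$, and with $\pi_1$ followed by any letter.

In the first $\A^+$, the crossings of $r$ with $6$ and $5$ come before all other crossings on these three lines. Delete them, and let $r$ fall across $6$ and $5$ at the far right instead. Now $r$ lies between $4$ and $5$ in the numbering. The first new crossing is preceded on its two lines by crossings with $r'$ and $3$, and the second by crossings with $6$ and $3$. So no triangle is created. The surviving triangles on $r$ are $14r$ and $23r$, in which $r$ is still the largest line. The triple $123$ is still inverted and no triangle is, which deals with insertion after the fourth letter.
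\end{proof}

\section{Bounded orders in type $A$}\label{sect:pos}

We now prove the other half of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:positive}
Suppose that neither $\epsilon$ nor $-\epsilon$ has $\pi_1$ as a proper subword, or has $\pi_2$ or its reverse as a subword. Then every diagram with an inverted triple has an inverted triangle.
\end{theorem}

The hypothesis is invariant under both symmetries. Throughout the section, we assume that it holds and that some diagram has an inverted triple but no inverted triangle.

\subsection{Background}
Read from left to right, the upper boundary of a bounded face consists of edges on lines $u_0>\dots>u_s$, and the lower boundary of edges on lines $l_0<\dots<l_t$. We name these edges by their lines. An edge is \emph{inner} if it is neither first nor last in its boundary.

Let $e$ be a bounded edge on a line $\ell$, with endpoints on lines $a<b$. These three lines enclose a triangular region with side $e$. Write $F(e)$ for the face inside this region that is adjacent to $e$.

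\subsection{Doors and walks}
If $\{a,b,\ell\}$ is inverted, we call $e$ a \emph{door} leading into $F(e)$. By our assumption, $F(e)$ is then not a triangle. There are four kinds of door.
\begin{itemize}
\item An \emph{up door} has $a<\ell<b$ with $\ell$ red, and is the whole lower boundary of $F(e)$.
\item A \emph{down door} has $a<\ell<b$ with $\ell$ blue, and is the whole upper boundary of $F(e)$.
\item A \emph{left door} has $F(e)$ on its left, between its \emph{floor} $a$ and its \emph{ceiling} $b$. Either $\ell<a$, the floor is red, and the door crosses $\ell$ downwards; or $\ell>b$, the ceiling is blue, and the door crosses $\ell$ upwards.
\item A \emph{right door} is the mirror image of a left door. Its floor is $b$ and its ceiling is $a$.
\end{itemize}
In particular:
\begin{equation}\label{eq:up}
\parbox{0.85\textwidth}{a blue line is crossed upwards only by a left door with a smaller blue ceiling, or by a right door with a larger blue ceiling.}
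\end{equation}
The following rules, and their mirror images, give doors leading out of a bounded face.
\begin{enumerate}[label=(E\arabic*)]
\item A red inner upper edge is an up door.\label{E1}
\item A blue inner lower edge is a down door.\label{E2}
\item If $u_1$ is blue and $l_0<u_1$, then $u_0$ is a left door with floor $l_0$ and ceiling $u_1$.\label{E3}
\item If $l_1$ is red and $l_1<u_0$, then $l_0$ is a left door with floor $l_1$ and ceiling $u_0$.\label{E4}
\end{enumerate}
A \emph{walk} is a sequence of doors, each leading out of the face into which the previous one leads. A walk that crosses each line in only one direction is finite.

\begin{lemma}\label{lem:down}
Every down door begins a walk of down doors, followed by a left or right door with red floor and blue ceiling.
\end{lemma}
\begin{proof}
Apply \ref{E2} for as long as possible. The face reached has a single upper edge $m$, and its inner lower edges are all red. Either $l_1<m$ or $l_{t-1}>m$, so \ref{E4} or its mirror image applies.
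\end{proof}

\subsection{Special lines}
Give line $1$ the colour of line $2$, and line $n$ the colour of line $n-1$. Call a line \emph{special} if the other colour occurs both on a smaller line and on a larger line. The special lines correspond to the letters of $\epsilon$ outside its first and last runs.

\begin{lemma}\label{lem:special}
One of the colours has at most two special lines.
\end{lemma}
\begin{proof}
Suppose not. By symmetry, assume that $\epsilon$ begins with $+$, and consider its second $-$. If two special letters $+$ follow it, then $\epsilon$ contains $\pi_1$. Otherwise two special letters $+$ precede it. Since the third $-$ is followed by a $+$, the word $\epsilon$ then contains $-\pi_1$. As $\epsilon$ has at least eight letters, both contradict the hypothesis.
\end{proof}

We may assume that this colour is red, and from now on ``special'' means special and red. Let $P$ be the set of red lines smaller than every blue line, and $P'$ the set of the other non-special red lines. Thus the lines of $P'$ are larger than every blue line.

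A door is \emph{free} if it is an up door on a line of $P\cup P'$, a left door with floor in $P$, or a right door with floor in $P'$. Free doors cross blue and special lines only upwards. A left door with floor in $P$ and blue ceiling has \emph{type~I}. An up door on a line of $P'$ whose right endpoint is on a blue line has \emph{type~II}. The mirror images are types I$'$ and II$'$.

\begin{lemma}\label{lem:free}
Every free door begins a finite walk of free doors, followed by a last door which is an up door on a special line. In this walk, each door of type~I is followed by a run of doors of type~I and then a run of doors of type~II, either of which may be empty. The next door is either the last door, with right endpoint on a blue line, or, only after a door of type~II, a door of type~I$'$ lying on a blue line.
\end{lemma}
\begin{proof}
Let $e$ have type~I. Apart from $e$, the boundary of $F(e)$ consists of lower edges $l_0<\dots<l_q$ ending with the floor, and upper edges $u_0>\dots>u_k$ ending with the ceiling. We have $q+k\geqslant1$. If one of $u_1,\dots,u_{k-1}$ is red, leave through the last such edge. This is an up door with right endpoint on a blue line, so it has type~II or lies on a special line. Otherwise we leave through a door of type~I, given by \ref{E3} if $k\geqslant1$ and by \ref{E4} if $k=0$.

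Let $e$ have type~II. Then $u_s$ is blue and $s\geqslant2$. If $u_{s-1}$ is red, it is a door of type~II or an up door on a special line, with right endpoint on $u_s$. If $u_{s-1}$ is blue, then $u_s$ is a door of type~I$'$, by the mirror image of \ref{E3}.

Doors of types I and II cross lines of $P$ only downwards and all other lines only upwards, so a run of them is finite. We use the mirror images of these rules for types I$'$ and II$'$. Each change between the two sets of rules crosses a blue line upwards, so there are finitely many changes.

It remains to reach a door of type I or I$'$, or an up door on a special line, from any free door. From a left door with floor in $P$ and red ceiling, repeated use of \ref{E4} reaches either a door of type~I or a face whose only lower edge is in $P$. Right doors are symmetric. From a face whose only lower edge is in $P\cup P'$, apply \ref{E1} until we cross a special line or all inner upper edges are blue. In the latter case, \ref{E3} or its mirror image gives a door of type I or I$'$.
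\end{proof}

Let $x$ be special. A \emph{left slide on $x$} is a left door with floor $x$, or a down door with right endpoint on $x$. It moves one face to the left along the upper side of $x$. It crosses a line smaller than $x$ downwards or a line larger than $x$ upwards, so a run of left slides on $x$ is finite. \emph{Right slides} are the mirror images. If there are two special lines $p<p'$, we write $v$ for their crossing and $F^*$ for the face directly above $v$.

\begin{lemma}\label{lem:slide}
Let $x$ be special.
\begin{enumerate}
\item Let $e$ be an up door on $x$. If an inner upper edge of $F(e)$ is red, it is an up door. Otherwise a left slide on $x$ leads out of $F(e)$ if $u_1>x$, and a right slide on $x$ does if $u_{s-1}<x$.
\item Let $e$ be a left slide on $x$. Unless $x=p'$ and $F(e)=F^*$, one of the following leads out of $F(e)$: a left slide on $x$; an up door on a line larger than $x$; or a left door with floor in $P$, whose ceiling is blue or larger than $x$.
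\end{enumerate}
None of these doors crosses a special line downwards.
\end{lemma}
\begin{proof}
Part (1) follows from \ref{E1} and \ref{E3}. For (2), let the lower boundary of $F(e)$ begin with $l_0<\dots<l_q=x$. The excluded case is exactly that in which $l_{q-1}$ is special. Note that $u_0>x$ if $e$ is a left door, and that $u_0$ is blue if $e$ is a down door.

Suppose that $q\geqslant2$. If $l_{q-1}$ is blue, then \ref{E2} gives a left slide. Otherwise $l_{q-1}\in P$, and \ref{E4} gives a left door with floor in $P$ and ceiling $u_0$.

If $q\leqslant1$, then $e$ is a left door, since $F(e)$ is not a triangle. For $q=1$, rule \ref{E4} gives a left slide. For $q=0$, the ceiling of $e$ is not $u_0$, so $u_1>x$. If $u_1$ is blue, then \ref{E3} gives a left slide. If $u_1$ is red, then it is inner, because a left door whose ceiling is the last upper edge has a blue ceiling. So \ref{E1} applies.
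\end{proof}

\subsection{The loop}
When there are two special lines, let $\Omega$ be the region above both. Let $\Lambda$ be the region below $p$ and above $p'$, which lies to the left of $v$.

\begin{lemma}\label{lem:shape}
There are two special lines $p<p'$. No free door, left slide on $p$, or right slide on $p'$ leads into $\Omega$. Up to mirror image, $F^*$ is a quadrilateral of one of the following shapes.
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item It has one upper edge, which is blue and larger than $p'$, and three lower edges $p<p'<l_2$.\label{Q1}
\item It has two upper edges $u_0>p'$ and $u_1<p$, and two lower edges $p<p'$.\label{Q2}
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the middle line of an inverted triple. If it is red, it meets a larger line before a smaller one, so it does so consecutively somewhere and contains an up door. If it is blue, it similarly contains a down door. By Lemma~\ref{lem:down}, there is therefore an up door, a free door, or a slide.

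Continue from this door using Lemmas~\ref{lem:free} and~\ref{lem:slide} and their mirror images. No later door crosses a special line downwards, whereas an infinite walk would contain infinitely many up doors on special lines. So we must reach the excluded case of Lemma~\ref{lem:slide}. Hence there are two special lines and, up to mirror image, a right slide $e$ on $p$ leads into $F^*$.

A free door into $\Omega$ is impossible by Lemma~\ref{lem:free}, since no special line remains to be crossed upwards. Left slides on $p$ in $\Omega$ would lead to such a door by Lemma~\ref{lem:slide}, and likewise for right slides on $p'$. We call all these doors \emph{forbidden}.

Let $k$ be the number of lower edges of $F^*$ after $p'$. If $e$ is a right door, its ceiling $g$ satisfies $u_s\leqslant g<p$. If $e$ is a down door, then $u_s$ is blue. So if $k\geqslant2$, then \ref{E2} or the mirror image of \ref{E4} gives a forbidden door. If $k=1$, the mirror image of \ref{E4} gives one unless $u_s>p'$. In that case $e$ is a down door and we have \ref{Q1}.

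Let $k=0$. Then $e$ is a right door, as $F^*$ is not a triangle. Either $e=u_0$ and $g=u_1$, or $e=l_0$ and $g=u_0$ is blue. If $s=0$, we have the mirror image of \ref{Q1}. If $s\geqslant1$, then $u_{s-1}$ cannot be red and inner, by \ref{E1}. Nor can it be blue and smaller than $p'$, by the mirror image of \ref{E3}. This leaves only $s=1$ and $e=u_0>p'$, which is \ref{Q2}.
\end{proof}

\begin{lemma}\label{lem:loop}
If $F^*$ has shape \ref{Q1} or \ref{Q2}, there is a walk from $F^*$ back to $F^*$ consisting of, in order:
\begin{enumerate}[label=\textup{(\alph*)}]
\item left slides on $p'$, leading into $\Lambda$;
\item free doors, as in Lemma~\ref{lem:free}, leading into $\Lambda$;
\item an up door $e^*$ on $p$, such that the inner upper edges of $F(e^*)$ are blue and smaller than $p$;
\item right slides on $p$, the last of which is the first upper edge of $F^*$.
\end{enumerate}
\end{lemma}
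\begin{proof}
By \ref{E4}, the edge $p$ of $F^*$ is a left slide on $p'$ into $\Lambda$. Lemma~\ref{lem:slide} gives further such slides and then a free door. The walk of Lemma~\ref{lem:free} stays in $\Lambda$ until its last door, because no free door leads into $\Omega$. That last door $e^*$ lies on $p$ and leads into $\Omega$. Lemma~\ref{lem:slide}(1) and Lemma~\ref{lem:shape} give the condition in (c), and then a right slide on $p$. By the mirror image of Lemma~\ref{lem:slide}(2), right slides continue until $F^*$ is reached.
\end{proof}

\begin{lemma}\label{lem:blue}
Up to mirror image, $F^*$ has shape \ref{Q1} or \ref{Q2}, its first upper edge is blue, and some line $z>p'$ does not meet $\Lambda$.
\end{lemma}
\begin{proof}
A line larger than $p'$ that crosses $p'$ to the right of $v$ misses $\Lambda$. For \ref{Q1}, we may therefore take $z=l_2$. Shape \ref{Q2} is its own mirror image. So the mirror image of Lemma~\ref{lem:loop} gives an up door on $p'$ to the right of $v$, and we take $z$ to be the line through its left endpoint.

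It remains to show that $u_0$ and $u_1$ are not both red in \ref{Q2}. Suppose that they are, so that $u_0\in P'$ and $u_1\in P$. Let $b$ be the largest blue line which is smaller than $p$ and passes above $F(e^*)$. By \eqref{eq:up}, the slides in (d) never cross $b$. So $b$ passes above the crossing of $u_0$ and $u_1$, and the triple $u_1<b<u_0$ is inverted.

Hence $b$ contains a down door in the region above both $u_0$ and $u_1$. This region lies in $\Omega$ and is not met by $p$ or $p'$. The down doors of Lemma~\ref{lem:down} stay in this region, as they cross only blue lines. The door following them therefore has a non-special red floor and a blue ceiling. It is thus a free door into $\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Assume the situation of Lemma~\ref{lem:blue}, and take the walk of Lemma~\ref{lem:loop}. Divide the blue lines into sets $M_1,M_2,M_3$, so that the lines are ordered as
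\[P<M_1<p<M_2<p'<M_3<P'.\]
The first upper edge of $F^*$ lies on a line $m\in M_3$, which meets $\Lambda$. The last door of the walk crosses $m$ downwards. Hence some door $e_m$ crosses $m$ upwards, and it belongs to (a) or (b).

We first treat the two words $\pm\pi_1$, for which $n=8$. If $\epsilon=\pi_1$, the lines larger than $p$ are $p'$, $m$, and $z$. All three cross $p$ to the right of the left endpoint of $e^*$. But that endpoint lies on a line larger than $p$, a contradiction.

If $\epsilon=-\pi_1$, then $P=\varnothing$, $M_3=\{5,6\}$, and $P'=\{7,8\}$. The first door in (b) must be an up door on $7$ with an endpoint on $8$. By \eqref{eq:up}, the ceiling of $e_m$ is the line of $M_3$ other than $m$. So all four lines larger than $p'$ meet $\Lambda$, contradicting the existence of $z$.

In all other cases $\epsilon$ contains neither $\pi_1$ nor $-\pi_1$. Therefore
\begin{equation}\label{eq:single}
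P\neq\varnothing\ \Longrightarrow\ |M_1|=1,\qquad P'\neq\varnothing\ \Longrightarrow\ |M_3|=1.
\end{equation}
An inner upper edge of $F(e^*)$ lies on a line $m_1\in M_1$, and the right endpoint of $e^*$ lies on a smaller line. So if $P\neq\varnothing$, that endpoint is not on a blue line.

Suppose that $P'=\varnothing$. By Lemma~\ref{lem:slide}(2), the first door in (b) has type~I, so $P\neq\varnothing$. There are no doors of type~II, so Lemma~\ref{lem:free} puts the right endpoint of $e^*$ on a blue line. This is a contradiction.

Hence $P'\neq\varnothing$ and $M_3=\{m\}$. By \eqref{eq:up}, the door $e_m$ is neither a right door nor a slide on $p'$. It therefore has type~I, so $P\neq\varnothing$ and $M_1=\{m_1\}$. By Lemma~\ref{lem:free}, it is followed in (b) by a door of type~II and then a door of type~I$'$. The latter lies on a blue line $g$ and has a blue ceiling $g'>g$.

No door in (b) crosses a blue line downwards. The walk is above $m$ after $e_m$, so $g'\neq m$. It is below $m_1$ at $F(e^*)$, so $g\neq m_1$. Thus $g,g'\in M_2$.

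The door of type~II lies on a line of $P'$ and has its left endpoint on another, and both of these lines meet $\Lambda$. The line $z$ is a third element of $P'$, so $P'$ contributes at least two letters to $\epsilon$. Together with the lines $2,m_1,p,g,g',p',m$, these give the subword $\pi_2$. This contradiction completes the proof.
\end{proof}

\section{Types $D$ and $E_8$}\label{sect:D}

In this section we find, for each Coxeter element, a subsystem of type $A_5$ whose poset is not bounded.

\subsection{Background}
The positive roots of type $D_n$ are $e_j\pm e_i$ for $1\leqslant i<j\leqslant n$. The simple roots are $\alpha_0=e_2+e_1$ and $\alpha_i=e_{i+1}-e_i$ for $1\leqslant i<n$. Put $e_{-i}=-e_i$. For signed indices $a_1<\dots<a_6$ with distinct absolute values, the vectors $e_{a_l}-e_{a_k}$ with $k<l$ are the positive roots of a subsystem of type $A_5$. We identify these roots with the crossings $kl$ of a diagram on six lines.

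\subsection{Subsystems with a second minimal element}
We use three diagrams on six lines. The table lists all of their triangles, with signs.
\[\begin{array}{c|l|l}
\A_1&23\ 13\ 12\ 14\ 15\ 16\ 56\ 46\ 26\ 36\ 24\ 34\ 25\ 35\ 45&123^-,\ 156^+,\ 246^-,\ 345^+\\
\A_2&23\ 24\ 25\ 45\ 35\ 15\ 13\ 14\ 12\ 16\ 26\ 46\ 36\ 34\ 56&126^+,\ 135^-,\ 245^+,\ 346^-\\
\A_3&34\ 35\ 45\ 25\ 15\ 12\ 14\ 13\ 16\ 36\ 46\ 26\ 24\ 23\ 56&125^-,\ 136^+,\ 246^-,\ 345^+
\end{array}\]
In each of them, the triples $123$, $125$, and $126$ do not all have the same sign.

\begin{theorem}\label{thm:D}
If $W$ has type $D_n$ with $n\geqslant7$, or type $E_8$, then $\B(W,c)$ is not bounded for any $c$.
\end{theorem}
\begin{proof}
On a standard parabolic subsystem, $\omega_c$ restricts to the form of a Coxeter element. Since $E_8$ contains $D_7$, it suffices by Lemma~\ref{lem:restrict} to treat $D_n$.

Put $h=1$ if $\omega_c(\alpha_0,\alpha_2)=\omega_c(\alpha_1,\alpha_2)$, and $h=2$ otherwise. There are signs $\eta_i$, for $i\neq h,n$, such that
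\[\omega_c(e_h,-)=0,\qquad \omega_c(e_i,e_j)=\eta_i\quad\text{for } i<j \text{ with } i,j\neq h.\]
Indeed, a form of this shape vanishes on orthogonal simple roots and has $\omega(\alpha_i,\alpha_{i+1})=\eta_{i+1}$ for $i\geqslant2$. Its values on $(\alpha_0,\alpha_2)$ and $(\alpha_1,\alpha_2)$ are $\eta_2,\eta_2$ if $h=1$, and $\eta_1,-\eta_1$ if $h=2$.

Set $\eta_{-i}=-\eta_i$, and write $a\wedge b$ for whichever of $a,b$ has smaller absolute value. For signed indices $a<b$ other than $\pm h$, with $|a|\neq|b|$, we then have $\omega_c(e_a,e_b)=\eta_{a\wedge b}$. By Fact~\ref{fact:omega}, the sign of a triple $a<b<d$ in the sorting word is the sign of
\[\omega_c(e_b-e_a,\,e_d-e_b)=\omega_c(e_a,e_b)+\omega_c(e_b,e_d)-\omega_c(e_a,e_d).\]
If $b=\pm h$, this is $-\eta_{a\wedge d}$. If none of the indices is $\pm h$, it is $\eta_b$ when $a$ or $d$ has the smallest absolute value, and $2\eta_b-\eta_{a\wedge d}$ otherwise. In both cases its sign is $\eta_b$.

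There are at least five signs $\eta_i$, and among any five signs some four have product $+1$. Let these have indices $i_1<\dots<i_4$. Choose $a_1,\dots,a_6$ from the row below that matches their signs up to negation. Here $a_4=\pm h$, with the sign chosen so that the sequence increases.
\[\begin{array}{c|c|c}
\eta_{i_1}\eta_{i_2}\eta_{i_3}\eta_{i_4}&(a_1,\dots,a_6)&\text{diagram}\\ \hline
\rp\rp\rp\rp&(-n,-i_4,-i_1,\pm h,i_2,i_3)&\A_1\\
\bm\rp\rp\bm&(-n,-i_4,-i_3,\pm h,i_1,i_2)&\A_2\\
\bm\bm\rp\rp&(-n,-i_4,-i_2,\pm h,i_1,i_3)&\A_3\\
\bm\rp\bm\rp&(-n,-i_4,-i_3,\pm h,i_1,i_2)&\A_3
\end{array}\]
The formulas above show that the restricted sorting word agrees with the listed diagram on its four triangles. If the signs are negated, it agrees instead with the diagram given by the reversed sequence. In either case we obtain a minimal element. It is not the base class, in which $123$, $125$, and $126$ all have sign $\eta_{a_2}$. Lemma~\ref{lem:restrict} completes the proof.
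\end{proof}

\section{Fully commutative flags}\label{sect:flag}

We finish by constructing base words that do give bounded orders.

\subsection{Background}
An element of $W$ is \emph{fully commutative} if its reduced words form a single commutation class. For $J\subseteq S$, let ${}^JW$ be the set of minimal-length representatives of the cosets $W_Jw$. These are the elements whose root sequences avoid $\Phi_J$.

\begin{fact}[{\cite[Theorem~6.1]{Ste}}]\label{fact:fc}
All elements of ${}^JW$ are fully commutative when $W_J\subset W$ is one of
\[A_{n-1}\subset A_n,\quad B_{n-1}\subset B_n,\quad D_{n-1}\subset D_n,\quad D_5\subset E_6,\quad E_6\subset E_7,\quad A_1\subset I_2(m),\quad I_2(5)\subset H_3.\]
\end{fact}

We also use Deodhar's lemma \cite[Lemma~2.1.2]{GP}: if $x\in{}^JW$ and $s\in S$, then either $xs\in{}^JW$, or $xs=tx$ for some $t\in J$.

\subsection{Normal forms}
A chain $\varnothing=S_0\subset S_1\subset\dots\subset S_r=S$ is a \emph{fully commutative flag} if every element of ${}^{S_{k-1}}W_{S_k}$ is fully commutative, for all $k$. By Fact~\ref{fact:fc}, such a flag exists whenever $W$ has no component of type $F_4$, $H_4$, or $E_8$. Take as base word $\bw_0=\bx_1\cdots\bx_r$, where $\bx_k$ is a reduced word for the longest element of ${}^{S_{k-1}}W_{S_k}$. Its root sequence begins with $\Phi^+_{S_k}$ for every $k$. In type $D_n$ we may take
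\[\bw_0=s_0s_1\cdot s_2s_0s_1s_2\cdot s_3s_2s_0s_1s_2s_3\cdots s_{n-1}\cdots s_2s_0s_1s_2\cdots s_{n-1}.\]
For any $w\in W$, order the commutation classes of $w$ by the braid moves that invert one more subsystem.

\begin{theorem}\label{thm:flag}
For every $w\in W$, this poset has a unique minimal element. It is the class of the factorisation $w=y_1\cdots y_r$ with $y_k\in{}^{S_{k-1}}W_{S_k}$. In particular, $\B(W,\bw_0)$ is bounded.
\end{theorem}
\begin{proof}
We use induction on $r$, and put $J=S_{r-1}$. In a minimal class, choose a word that minimises the sum of the positions of the roots from $\Phi_J$. We claim that these roots all come first.

Suppose not. Then the word begins with $\bv\bx s$, where the roots of $\bv$ and of $s$ lie in $\Phi_J$, while $\bx$ is non-empty and has no root in $\Phi_J$. The corresponding elements satisfy $v\in W_J$, $x\in{}^JW$, and $xs\notin{}^JW$. So $xs=tx$ for some $t\in J$. If $u$ is the last letter of $\bx$, then
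\[\ell(xsu)=\ell(txu)\leqslant\ell(x)<\ell(xs).\]
Thus $s$ and $u$ are both right descents of $xs$. Hence $xs$ has a reduced word $\bx's$ ending in the alternating word $\cdots us$ of length $m=m(s,u)$.

Since $x$ is fully commutative, we may replace $\bx$ by $\bx'$ without leaving the class or moving any root of $\Phi_J$. The alternating word now lists a rank-two subsystem whose last root is its only positive root in $\Phi_J$. If $m=2$, a commutation decreases the sum of positions. If $m\geqslant3$, the subsystem is inverted, since $\bw_0$ lists $\Phi_J^+$ first, and so a braid move leads to a smaller class. Both are contradictions.

The word is therefore $\bv\bx$ with $v\in W_J$ and $x=y_r$. The class of $\bx$ is unique, and the class of $\bv$ is minimal, so it is determined by induction.
\end{proof}

The \emph{graph of commutation classes} of $w_0$ has an edge for each pair of classes related by a braid move. Let $N$ be the number of non-commutative rank-two subsystems of $\Phi$.

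\begin{corollary}\label{cor:diam}
Suppose that $W$ has no component of type $F_4$, $H_4$, or $E_8$. Then $\B(W,\bw_0)$ is graded of rank $N$. The graph of commutation classes has diameter $N$, and every class is at distance exactly $N$ from its reverse. The diameter is $4\binom n3$ in type $D_n$, $120$ in type $E_6$, and $336$ in type $E_7$.
\end{corollary}
\begin{proof}
A class with $k$ inverted subsystems is joined to the minimum by $k$ braid moves and to the maximum by $N-k$. So any two classes are joined by two paths of total length $2N$, and their distance is at most $N$. A class and its reverse differ on all $N$ subsystems, so their distance is at least $N$. The numerical values are the numbers of subsystems of type $A_2$.
\end{proof}

Theorem~\ref{thm:D} and Theorem~\ref{thm:flag} together show that type $D_n$, for $n\geqslant7$, has bounded orders on commutation classes, although none of them comes from a Coxeter element. Our results leave the following open.

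\begin{problem}\label{pbm}\
\begin{enumerate}[label=\textup{(\roman*)}]
\item Complete the classification of the bounded posets $\B(W,c)$ in type $B$, in types $D_4$, $D_5$, $D_6$, and in the exceptional types other than $E_8$.
\item Does some base word give a bounded order in types $F_4$, $H_4$, and $E_8$?
\item Which of the bounded orders in Theorems~\ref{thm:A} and~\ref{thm:C} are given by inclusion of inversion sets?
\end{enumerate}
\end{problem}

\end{document}
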